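\documentclass[parskip=half,bibliography=totoc]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Self-dual Einstein four-manifolds with arbitrary Heisenberg symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

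\begin{document}
\maketitle

\begin{abstract}
We classify the self-dual Einstein four-manifolds of Riemannian or neutral signature which carry a Heisenberg algebra of Killing fields, with no assumption on the orbits. We give a model for the metric near every point and determine all geodesically complete examples. For non-zero Einstein constant and neutral signature there is, up to homothety and coverings, exactly one complete example which is not locally symmetric. The center of the Heisenberg group has fixed points on it, and we deduce the incompleteness statement conjectured by Cort\'es and Murcia. In the Ricci-flat case we obtain families which are absent from their list, and the complete examples are pp-waves depending on a function of one variable.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The three-dimensional Heisenberg group is the symmetry which survives the perturbative corrections to the universal hypermultiplet of string theory. The corrected metric, known as the one-loop deformation of the complex hyperbolic plane $\mathbb{C}H^2$, is self-dual and Einstein \cite{AMTV,RSV}, and one of its branches is complete \cite{ACDM}. This has led to several classification results. In Riemannian signature, Antoniadis, Derendinger, Petropoulos and Siampos \cite{ADPS} showed that a Heisenberg-invariant quaternionic K\"ahler metric with three-dimensional orbits belongs locally to the one-loop family. Cort\'es and Saha \cite{CS} replaced self-duality by an additional rotational symmetry.

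Cort\'es and Murcia \cite{CM} extended the self-dual problem to neutral signature. They assume that the action is principal and that its orbits are non-degenerate. They decide completeness for all but the neutral counterparts of the complete one-loop metric, whose incompleteness they conjecture on numerical evidence \cite[Remark 3.18]{CM}. Both assumptions are restrictive. Already on the neutral symmetric spaces the Heisenberg group has singular or degenerate orbits, so a metric which is incomplete in the setting of \cite{CM} may well be an open part of a complete one.

The purpose of this article is to remove both assumptions and to settle the completeness problem. By a \emph{Heisenberg four-manifold} we mean a connected four-manifold with a smooth definite or neutral metric and three linearly independent Killing fields such that
\[
[X,Y]=Z\,,\qquad [X,Z]=[Y,Z]=0\,.
\]
The fields need not be complete or pointwise independent, and the causal character of $Z$ may vary. Every non-abelian nilpotent Lie algebra of Killing fields contains such a triple. Homotheties are allowed to have a negative factor, so a non-zero Einstein constant can be normalized to $\Lambda=-3/2$.

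Our method is to study the moment map of the center $Z$. For $\Lambda\ne0$ this is the idea behind the Przanowski--Tod form of the metric \cite{T}, and for $\Lambda=0$ it leads to the Gibbons--Hawking form \cite{GH}. Self-dual Einstein metrics with a null Killing field were described in \cite{Ch,DW}. They depend on functions of two variables, and we show that the other two Killing fields remove most of this freedom.

The article is organized as follows. Section \ref{sec:2} collects the identities which we use. Section \ref{sec:3} treats $\Lambda\neq0$. With signs $\e,\delta$, a constant $c$ and $\sigma=\d z+\frac12(x\,\d y-y\,\d x)$, the one-loop metrics and their signature variants are
\begin{equation}\label{eq:model}
g_{\e,\delta,c}=\frac{1+2cr}{1+cr}\,\frac{\d r^2}{r^2}+\e r^2\frac{1+cr}{1+2cr}\,\sigma^2+\delta r(1+2cr)(\d x^2+\e\,\d y^2)\,.
\end{equation}
Here $(x,y,z)\in\R^3$ and $r$ ranges over a component of $\{r(1+cr)(1+2cr)\ne0\}$. The variables $\rho,\gamma$ of \cite{CM} are $1/r$ and $c$. For $c=1$ these metrics extend across $r=-1$. Indeed, let $\kappa=\pm1$ and
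\[
S=\kappa(u^2+\e v^2)\,,\quad \alpha=\tfrac14(x\,\d y-y\,\d x)\,,\quad Du=\d u-\e v\alpha\,,\quad Dv=\d v+u\alpha\,.
\]
The extension, in which $r=-1-S$, is the following metric on $\{S>-1/2\}\subset\R^4$:
\begin{equation}\label{eq:bolt}
\begin{split}
\frac{4\kappa(1+S)^2}{1+2S}\,(Du^2+\e\,Dv^2)&-\frac{S(S^2+4S+2)}{(1+S)^2(1+2S)}\,\d S^2\\
&+\delta(1+S)(1+2S)(\d x^2+\e\,\d y^2)\,.
\end{split}
\end{equation}
In neutral signature they also extend locally across $r=0$. That extension is a twist (Definition \ref{def:twist}) of one of the simply connected symmetric spaces
\[
P_1=\frac{\mathrm{SU}(1,2)}{\mathrm{S}(\mathrm{U}(1)\times\mathrm{U}(1,1))}\,,\qquad P_{-1}=\frac{\mathrm{SL}(3,\R)}{\mathrm{GL}^+(2,\R)}\,.
\]

\begin{thm}\label{thm:qk}
Let $(M,g)$ be a self-dual Einstein Heisenberg four-manifold with $\Lambda=-3/2$. Then $g$ is real analytic and exactly one of the following holds.
\begin{enumerate}
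\item $g$ is neutral and has constant curvature.
\item $g$ is locally isometric to $\mathbb{C}H^2$, $P_1$ or $P_{-1}$.
\item $g$ is not locally symmetric. The set where $g(Z,Z)\neq0$ is dense, the orbits in it are three-dimensional and non-degenerate, and on it $g$ is locally isometric to \eqref{eq:model} with $c=1$. Near any other point, $g$ is isometric to an open subset of \eqref{eq:bolt} or of a twist of $P_{\pm1}$.
\end{enumerate}
Conversely, all these metrics are self-dual Einstein and locally admit a Heisenberg algebra of Killing fields.
\end{thm}

Section \ref{sec:4} treats $\Lambda=0$, where we obtain the following.

\begin{thm}\label{thm:hk}
Let $(M,g)$ be a self-dual Ricci-flat Heisenberg four-manifold. Then exactly one of the following holds.
\begin{enumerate}
\item $Z$ is nowhere null, and near every point $g$ is homothetic to
\begin{equation}\label{eq:GH}
F^{-1}\sigma^2+F\eta\,,\qquad \eta=\d x_1^2+\delta(\d x_2^2+\d x_3^2)\,,
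\end{equation}
where now $\sigma$ is a connection form with $\d\sigma=*_\eta\d F$. Either $\delta=\pm1$ and $F$ is $x_1$ or $\log(x_2^2+x_3^2)$, or $\delta=-1$ and $F$ is one of
\[
x_3\,,\qquad \log|x_1^2-x_2^2|\,,\qquad x_3+(x_1-x_2)^2\,.
\]
\item $Z$ is null and parallel, and near every point $g$ is isometric to
\begin{equation}\label{eq:wave}
2\,\d u\,\d x+2\,\d v\,\d y+f(x+ey^2)\,\d y^2\,,
\end{equation}
where $e\in\{0,1\}$ and $f$ is a smooth function of one variable.
\end{enumerate}
Conversely, all these metrics are self-dual, Ricci-flat and locally admit a Heisenberg algebra of Killing fields.
\end{thm}

Theorem \ref{thm:hk} also corrects \cite[Theorem 1.5]{CM}, which lists only the linear potentials and flat space; see Remark \ref{rem:missing}. The Riemannian metric with logarithmic potential is the known triaxial Bianchi II instanton \cite{LP,ADPS}. For neutral hyperK\"ahler metrics of Bianchi type A see also \cite{dA}.

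Finally we determine the complete examples. Let $B_\delta$ denote $\R^4$ with the metric \eqref{eq:bolt} for $\e=\kappa=1$. Thus $B_+$ is Riemannian and $B_-$ is neutral. Let $S^{2,2}$ be the simply connected complete neutral space of constant non-zero curvature.

\begin{thm}\label{thm:complete}
Up to homothety, the simply connected, geodesically complete, self-dual Einstein Heisenberg four-manifolds are exactly the following.
\begin{enumerate}
\item Definite, $\Lambda\neq0$: $\mathbb{C}H^2$, the one-loop metric $g_{1,1,1}$ on $\{r>0\}$, and $B_+$.
\item Neutral, $\Lambda\neq0$: the symmetric spaces $S^{2,2}$, $P_1$, $P_{-1}$, and the non-symmetric space $B_-$.
\item $\Lambda=0$: the metrics \eqref{eq:wave} on $\R^4$, with $f\in C^\infty(\R)$ arbitrary.
\end{enumerate}
\end{thm}

The Riemannian metric $B_+$ is of the kind constructed in \cite{BB,PP}, and we claim no novelty for it. We have not found $B_-$ in the literature. The most delicate step in the proof is to exclude the branch $g_{1,-1,1}$, $r>0$. It extends locally across $r=0$ with bounded curvature, and it is excluded by a global obstruction (Proposition \ref{prop:monodromy}). The conjecture of \cite{CM} is contained in the first part of the next statement.

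\begin{cor}\label{cor}
Let $(M,g)$ be a connected self-dual Einstein four-manifold with $\Lambda\ne0$.
\begin{enumerate}
\item If $g$ is neutral and admits a principal isometric action of the Heisenberg group, then $g$ is incomplete. In particular, all neutral metrics \eqref{eq:model} are incomplete.
\item If $M$ is compact and its universal covering is a Heisenberg four-manifold, then $g$ is locally symmetric.
\end{enumerate}
\end{cor}

\section{Killing fields and Heisenberg four-manifolds}\label{sec:2}

\subsection{Self-dual Einstein metrics}

We write $\mathfrak{so}(TM)=Q_+\oplus Q_-$ for the splitting given by the Hodge operator, and $A_\pm$ for the components of $A$. The scalar product $\langle A,B\rangle=-\frac14\tr AB$ on $Q_\pm$ is positive definite if $g$ is definite, and has signature $(+,-,-)$ if $g$ is neutral. Put
\[
(U\wedge V)T=g(U,T)V-g(V,T)U\,,\qquad \Omega_\pm(U,V)=2(U\wedge V)_\pm\,.
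\]
Then, for $A\in Q_\pm$,
\begin{equation}\label{eq:Omega}
\langle\Omega_\pm(U,V),A\rangle=g(AU,V)\,,\qquad \Omega_\pm(U,V)U=g(U,U)V-g(U,V)U\,.
\end{equation}
We use the following facts from linear algebra. They are read off from the models $\mathbb H$ and $\R^2\otimes\R^2$ of the tangent space. In the latter, $Q_+$ and $Q_-$ act as $\mathfrak{sl}(2,\R)$ on the two factors and the null vectors are the decomposable tensors.
\begin{enumerate}[(L1)]
\item If $A,B$ lie in the same $Q_\pm$, then $AB+BA=-2\langle A,B\rangle$. If $A\in Q_+$ and $B\in Q_-$ are non-zero, then $AB=BA$ is non-zero, symmetric and trace-free.
\item If $U$ is not null, then $A\mapsto AU$ is an isomorphism $Q_\pm\to U^\perp$, and $\Omega_\pm(U,\cdot)$ maps onto $Q_\pm$. If $J\in Q_+$ is invertible and $J'\in Q_-$ satisfies $J'U=JU$, then $J'=J$ on $\mathrm{span}\{U,JU\}$ and $J'=-J$ on its orthogonal complement.
\item If $U\neq0$ is null, then $Q_+U$ and $Q_-U$ are totally null planes meeting in $\R U$. The annihilator of $U$ in $Q_\pm$ is a null line. A non-zero element of $Q_-$ annihilating $U$ has kernel and image $Q_+U$. An element of $Q_-$ preserving $Q_+U$ acts on it as a scalar.
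\end{enumerate}

Let $g$ be self-dual Einstein with $\mathrm{Ric}=\Lambda g$. We choose the orientation so that the Weyl tensor takes values in $Q_-$. Then
\begin{equation}\label{eq:R}
R(U,V)=-\tfrac{\Lambda}{3}\,U\wedge V+W(U,V)\,,\qquad W(U,V)=\tfrac14\cW\,\Omega_-(U,V)\,,
\end{equation}
where $\cW$ is a trace-free self-adjoint endomorphism of $Q_-$. Killing fields $K,L$ satisfy
\begin{equation}\label{eq:Kill}
\nabla_U\nabla K=R(U,K)\,,\qquad \nabla[K,L]=\mathcal L_K\nabla L=R(K,L)-[\nabla K,\nabla L]\,.
\end{equation}

We also need two standard continuation theorems for real analytic pseudo-Riemannian manifolds. Let $M_1$ be such a manifold, connected and simply connected.
\begin{enumerate}[(C1)]
\item If $M_2$ is analytic, connected and complete, an isometry from a connected open subset of $M_1$ onto an open subset of $M_2$ extends to a local isometry $M_1\to M_2$. It is an isometry if both are complete and simply connected \cite[Chapter VI, \S6]{KN}.
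\item A Killing field on a connected open subset of $M_1$ extends to $M_1$ \cite{N,Am}.
\end{enumerate}

\subsection{Heisenberg four-manifolds}

Let $\mathfrak h=\mathrm{span}\{X,Y,Z\}$ and $h=g(Z,Z)$. A non-zero Killing field has a nowhere vanishing $1$-jet, so its zero set is nowhere dense. Two linearly independent Killing fields are pointwise independent on a dense open set, because $K$ and $fK$ can both be Killing only if $\d f=0$ where $K\neq 0$.

\begin{lem}\label{lem:sigma}
Every $\mathfrak h$-invariant one-form $\beta$ satisfies $\d\beta(X,Y)=\beta(Z)$. In particular, where $h\neq0$ the form $\sigma=Z^\flat/h$ satisfies $\iota_Z\d\sigma=0$ and $\d\sigma(X,Y)=1$, and $X,Y,Z$ are pointwise independent.
\end{lem}
\begin{proof}
By invariance, $X\beta(Y)=\beta(Z)=-Y\beta(X)$. Hence $\d\beta(X,Y)=2\beta(Z)-\beta(Z)$. Moreover $\iota_Z\d\sigma=\mathcal L_Z\sigma-\d(\sigma(Z))=0$.
\end{proof}

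\section{Non-zero Einstein constant}\label{sec:3}

In this section $(M,g)$ is a self-dual Einstein Heisenberg four-manifold with $\Lambda=-3/2$. For a Killing field $K$ put $m_K=4(\nabla K)_+$, and write $m=m_Z$. By \eqref{eq:R} and \eqref{eq:Kill},
\begin{equation}\label{eq:moment}
\nabla_Um_K=\Omega_+(U,K)\,,\qquad m_{[K,L]}=\Omega_+(K,L)-\tfrac14[m_K,m_L]\,.
\end{equation}
The section $m$ is $\mathfrak h$-invariant, and by the first equation it does not vanish on any open set. Let
\[
M^*=\{\langle m,m\rangle\neq0\,,\ h\neq0\}\,,\qquad M^0=\text{interior of }\{\langle m,m\rangle=0\}\,.
\]
Where $\langle m,m\rangle\ne0$ we write locally $m=rJ$ with $J^2=-\e$, $\e=\pm1$. Taking the $J$-component of $\nabla_Um=\Omega_+(U,Z)$ gives
\begin{equation}\label{eq:gradr}
\nabla r=-\e JZ\,.
\end{equation}

\begin{lem}\label{lem:dense}
$M^*\cup M^0$ is dense in $M$.
\end{lem}
\begin{proof}
Otherwise there is an open set on which $\langle m,m\rangle\neq0$, $h=0$ and $Z\neq0$. There $\nabla_ZZ=-\frac12\nabla h=0$, so $mZ\in Q_+Z\cap Q_-Z=\R Z$. Thus $JZ=\pm Z$, and $Z$ is a gradient by \eqref{eq:gradr}. Then $\nabla Z$ is both symmetric and skew, so $m=0$, a contradiction.
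\end{proof}

\subsection{Non-null center}

\begin{prop}\label{prop:generic}
Near each point of $M^*$ there are coordinates in which $g=g_{\e,\delta,c}$ and $Z=\p_z$. Define $J'\in Q_-$ by $J'Z=JZ$, and put
\[
t=1+2cr\,,\qquad \varphi=\frac{r(t^2+t+1)}{4t^2}\,.
\]
Then $\cW$ has the eigenvalue $2t^{-3}$ on $J'$ and $-t^{-3}$ on $J'^\perp$, and
\begin{gather}
\nabla r=-\e J'Z\,,\qquad \nabla Z=\tfrac14m+\varphi J'\,,\qquad \nabla_U(tJ')=2c\,\Omega_-(U,Z)\,,\label{eq:system}\\
\langle m,m\rangle=\e r^2\,,\qquad h=\e r^2\,\frac{1+cr}{t}\,,\qquad mZ=rJ'Z\,.\label{eq:constraints}
\end{gather}
The two-forms of $J$ and $J'$ are $\e(\d r\wedge\sigma-rt\,\d x\wedge\d y)$ and $\e(\d r\wedge\sigma+rt\,\d x\wedge\d y)$.
\end{prop}
\begin{proof}
The function $r$ is invariant and $g(\nabla r,\nabla r)=\e h\ne0$. By Lemma \ref{lem:sigma}, the orbits are locally the level sets of $r$. They are therefore non-degenerate, and $h$ is a function of $r$. Let $\cV=\mathrm{span}\{Z,JZ\}$ and $\cH=\cV^\perp$. The vectors $X^h=X-\sigma(X)Z$ and $Y^h=Y-\sigma(Y)Z$ span $\cH$, so
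\[
w:=g(JX^h,Y^h)=g(JX,Y)\neq0\,.
\]

Since $\nabla_ZZ=-\frac12\nabla h$ is proportional to $JZ$, (L2) gives $\nabla Z=\frac r4J+\varphi J'$ for some function $\varphi$. In particular $\nabla Z$ preserves $\cV$ and $\cH$. By Lemma \ref{lem:sigma} we have $2g(\nabla_{X^h}Z,Y^h)=h$, so
\begin{equation}\label{eq:DZH}
\nabla_UZ=\frac{h}{2w}JU\quad(U\in\cH)\,,\qquad 4\varphi=r-\frac{2h}{w}\,.
\end{equation}
It also follows that $\iota_{\nabla r}\d\sigma=0$. The field $\p_r:=\e\nabla r/h$ commutes with $\mathfrak h$. Hence the one-forms dual to $X,Y$ in the frame $(\p_r,X,Y,Z)$ are closed, and we call them $\d x,\d y$. Now $\d\sigma=\d x\wedge\d y$, so $\sigma=\d z+\frac12(x\,\d y-y\,\d x)$ for some function $z$, and
\[
g=\e\,\d r^2/h+h\sigma^2+\gamma\,.
\]
Here $\gamma$ is a quadratic form in $\d x,\d y$ with determinant $\e w^2$.

For $U\in\cH$ we have $r\nabla_UJ=\Omega_+(U,Z)$, and thus $(\nabla_UJ)Z=-hU/r$ by \eqref{eq:Omega}. Differentiating \eqref{eq:gradr}, we obtain
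\[
\nabla_U\nabla r=\Big(\frac{\e h}{r}+\frac{h}{2w}\Big)U\,.
\]
As $\nabla r$ commutes with $X^h$ and $Y^h$, this says $\p_r\gamma=(2/r+\e/w)\gamma$. Therefore $\p_rw=2w/r+\e$, and the coefficients of $\gamma/w$ are independent of $r$. They are also independent of $x,y,z$, since $\gamma$ and $w$ are invariant. We conclude that
\[
w=-\e r(1+2cr)
\]
for a constant $c$. After a unimodular change of $X,Y$, we have $\gamma=\delta rt(\d x^2+\e\,\d y^2)$.

The function $h$ is determined by the second equation in \eqref{eq:moment}. Put $N_X=\Omega_+(X,Z)$. This is orthogonal to $J$ and satisfies $N_XZ=-hX^h$. From $[X,Z]=0$ we get $[m_X,J]=4N_X/r$, so the component of $m_X$ orthogonal to $J$ is $2N_XJ^{-1}/r$. The same holds for $Y$, and therefore
\[
\langle[m_X,m_Y],J\rangle=\frac{4\e}{r^2}\langle[N_X,N_Y],J\rangle\,.
\]
By (L1),
\[
h\langle[N_X,N_Y],J\rangle=2g(N_XN_YZ,JZ)=2g(N_YZ,JN_XZ)=2h^2w\,.
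\]
The $J$-component of $m=\Omega_+(X,Y)-\frac14[m_X,m_Y]$ is thus $\e r=w-2\e hw/r^2$. This gives $h=\e r^2(1+cr)/t$, so $g=g_{\e,\delta,c}$. The formula for $\varphi$ follows from \eqref{eq:DZH}.

It remains to compute the curvature. The Killing field $\e y\p_x-x\p_y$ vanishes where $x=y=0$, which we may assume at the given point. Its derivative there is a non-zero multiple of $J-J'$. Hence $\cW$ commutes with $\mathrm{ad}\,J'$, and has an eigenvalue $\lambda$ on $J'$ and $-\lambda/2$ on $J'^\perp$. By \eqref{eq:Kill},
\[
\nabla_U(\varphi J')=\tfrac14(1+\cW)\,\Omega_-(U,Z)\,,
\]
and the $J'$-component of $\Omega_-(U,Z)$ is $\d r(U)J'$. Thus $1+\lambda=4\p_r\varphi=1+2t^{-3}$. The component orthogonal to $J'$ is $4\varphi\nabla_UJ'=(1-t^{-3})\Omega_-(U,Z)^\perp$, that is, $t\nabla_UJ'=2c\,\Omega_-(U,Z)^\perp$. This proves the last equation in \eqref{eq:system}.
\end{proof}

\begin{rem}\label{rem:converse}
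Multiplying $X$ and $Z$ by a constant divides $c$ by that constant, so we may take $c\in\{0,1\}$. Conversely, all metrics \eqref{eq:model} are self-dual Einstein with $\Lambda=-3/2$. For $\e=\delta=1$ and $r,c>0$, the metric is four times the one-loop metric of \cite{AMTV,RSV}, in the normalization of \cite{ACDM}. The equations are rational in $r$ and $c$. They are preserved by the substitutions $(y,z)\mapsto(iy,iz)$ and $(x,y,z)\mapsto(ix,iy,-z)$, which reverse $\e$ and $\delta$ respectively. A Heisenberg algebra is spanned by
\[
X=\p_x-\tfrac y2\p_z\,,\qquad Y=\p_y+\tfrac x2\p_z\,,\qquad Z=\p_z\,.
\]
If $J,J'$ are defined by the two-forms in Proposition \ref{prop:generic}, computing $\d Z^\flat$ gives $\nabla Z=\frac r4J+\varphi J'$. Since $4\p_r\varphi\neq1$, equation \eqref{eq:gradr} shows that it is $J$ which lies in $Q_+$. So the notation of the proposition agrees with that of \eqref{eq:model}.
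\end{rem}

\subsection{Null center}

\begin{prop}\label{prop:null}
The Weyl tensor vanishes on $M^0$.
\end{prop}
\begin{proof}
It suffices to show that every non-empty open subset of $M^0$ contains a point where $W=0$. We may therefore shrink the set as we go, and assume $m\neq0$ and $Z\neq0$. Write $A=\nabla Z=\frac14m+\nu$.

Differentiating $\langle m,m\rangle=0$ gives $mZ=0$, so $Z$ is null. Hence $AZ=0$, $\nu Z=0$ and $m^2=\nu^2=0$. Differentiating $mZ=0$ and using \eqref{eq:Omega} gives $m\nu U=-g(Z,U)Z$, that is,
\begin{equation}\label{eq:A2}
A^2U=-\tfrac12g(Z,U)Z\,.
\end{equation}
Thus $A$ has rank two and $A=Z\wedge E$, with $g(E,Z)=0$ and $g(E,E)=\frac12$. The only null vectors in $\ker A=\{Z,E\}^\perp$ are the multiples of $Z$.

Now differentiate \eqref{eq:A2}, using $\nabla_UA=\frac12U\wedge Z+W(U,Z)$. The terms not involving $W$ cancel, and we are left with $W(U,Z)A+AW(U,Z)=0$. The trace-free part of this equation is $mW(U,Z)=0$. By (L1),
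\begin{equation}\label{eq:WZ}
W(\cdot,Z)=0\,.
\end{equation}

Put $p=g(Z,X)$ and $q=g(Z,Y)$. Then $\nabla p=-2AX$ and $\nabla q=-2AY$. The vector $T=qX-pY$ is orthogonal to $Z$. Moreover $g(E,T)=-g(AX,Y)=0$, by Lemma \ref{lem:sigma} applied to $Z^\flat$. Hence $AT=0$, which means $q\,\d p=p\,\d q$. After shrinking the set and changing the basis $X,Y$, we may assume $p=0$, and so $AX=0$.

Let $B=\nabla X$. Then $BZ=AX=0$. Differentiating $AX=0$ and using \eqref{eq:WZ} gives
\[
ABU=-\tfrac12g(X,U)Z\,.
\]
Differentiating once more, in a direction $V$,
\[
R(V,Z)BU+AR(V,X)U=-\tfrac12g(BV,U)Z-\tfrac12g(X,U)AV\,.
\]
By \eqref{eq:WZ}, the first terms on the two sides agree. The last term equals $\frac12A(V\wedge X)U$. Therefore $AW(V,X)=0$. The symmetric trace-free part of this equation is $mW(V,X)=0$, so $W(\cdot,X)=0$. At a point where $X$ and $Z$ are independent, $X\in\ker A$ is not null, and (L2) gives $\cW=0$.
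\end{proof}

\subsection{Analyticity and the special orbits}

A smooth neutral Einstein metric need not be analytic, so we have to show that different local models cannot be joined together. We use the Killing field associated with a double eigenvalue of the Weyl tensor, as in \cite{D,AG}.

\begin{prop}\label{prop:rigid}
Suppose that $W$ does not vanish identically. Then $M^*$ is dense, $\e$ is constant and $g$ is real analytic. Either $c=0$ throughout and $g$ is locally symmetric, or $\mathfrak h$ can be rescaled so that $c=1$ throughout.

In the second case, $r$ and $J'$ extend smoothly to $M$, the function $t=1+2r$ has no zeros, and \eqref{eq:system} and \eqref{eq:constraints} hold everywhere. The germ of $g$ at a point is determined up to isometry by the values of $(g,r,J',Z,m)$ at that point.
\end{prop}
\begin{proof}
By Lemma \ref{lem:dense} and Proposition \ref{prop:null}, $M^*$ is non-empty. On $M^*$ we have $\tr\cW^3=6t^{-9}$. Let $N$ be a component of $\{\tr\cW^3\neq0\}$. Then $M^*\cap N$ is dense in $N$, and the same formula extends $t$ to a smooth function on $N$ without zeros. By continuity, $\cW$ is diagonalizable on $N$ with simple eigenvalue $2t^{-3}$. The eigenline is not null. So $\e$ is constant on $N$, and $J'$ extends smoothly up to sign.

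Fix the sign of $J'$ on a connected open subset of $N$. On $M^*$ we have
\begin{equation}\label{eq:Derd}
J'\nabla t=2cZ\,,
\end{equation}
with $c$ locally constant. By density, $J'\nabla t$ is a Killing field. Two Killing fields which agree on an open set agree on a connected domain, so $c$ is constant on this subset. Hence $c^2$ is constant on $N$, and $(t-1)^2=4c^2\e\langle m,m\rangle$ there. So $t$ is bounded near any boundary point of $N$, and $\tr\cW^3$ cannot tend to zero. It follows that $N=M$.

If $c=0$, then $t=1$ and $\nabla J'=0$, so $\nabla R=0$ and $g$ is analytic. Otherwise we normalize $c=1$, fix the sign of $J'$ by \eqref{eq:Derd}, and put $r=(t-1)/2$. All the equations extend by continuity.

Consider the geodesics $s\mapsto\exp_o(s\xi)$ through a point $o$, with parallel frames along them. By \eqref{eq:moment} and \eqref{eq:system}, the components of $(r,J',Z,m)$ satisfy an ordinary differential equation which is analytic in the unknowns and in $\xi$. The curvature is an analytic function of $r$ and $J'$. Hence the solutions of the Jacobi equation are analytic in $\xi$. It follows that $g$ is analytic in normal coordinates, and is determined there by the data at $o$. Isometries between analytic metrics are analytic, so the normal coordinates form an analytic atlas.
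\end{proof}

For $c=0$ the curvature tensor is determined by $(g,J')$. It is that of $\mathbb{C}H^2$ or $P_\e$, each of which has a Heisenberg algebra of Killing fields. For $c=1$, the complement of $M^*$ consists of the points where $r=-1$ or $r=0$. To describe the latter we use a special case of Swann's twist construction \cite{Sw}.

Let $g_0$ be the metric of $P_\e$, and let $Z_0$ span the center of a Heisenberg algebra of Killing fields. The formula $\nabla Z_0=\frac14m_0+\frac34r_0J'$ extends the function $r$ of Proposition \ref{prop:generic} to an analytic function $r_0$ on $P_\e$. The parallel form $\omega_0=\e g_0(J'\cdot,\cdot)$ satisfies $\iota_{Z_0}\omega_0=-\d r_0$.

\begin{mydef}\label{def:twist}
Let $O\subset\{|r_0|<1\}\subset P_\e$ be open, and let $\vartheta$ be an analytic primitive of $\omega_0$ on $O$. On $O\times\R$ put $\theta=\d s+\vartheta$, and let $\xi$ be the lift of $Z_0$ with $\theta(\xi)=1+r_0$. A \emph{twist} of $P_\e$ is a local leaf space of $\xi$, with the metric induced by
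\[
\frac{1+r_0}{(1-r_0)^2}\,g_0\Big|_{\ker\theta}\,.
\]
\end{mydef}

The metric descends because $\xi$ is transverse to $\ker\theta$ and preserves $\theta$, $r_0$ and $g_0$. A change of $\vartheta$ is locally absorbed by a shift of $s$.

\begin{prop}\label{prop:special}
The metrics \eqref{eq:bolt} and the twists are analytic, and locally isometric to \eqref{eq:model} with $c=1$ on a dense open set. If $M$ has $c=1$, then its germ at a point with $r=-1$ is a germ of \eqref{eq:bolt}, and its germ at a point with $r=0$ is a germ of a twist of $P_\e$.
\end{prop}
\begin{proof}
Consider first \eqref{eq:bolt}. Where $S\neq0$, define $z$ locally by $\d z=2(u\,\d v-v\,\d u)/(u^2+\e v^2)$. Then
\[
4\kappa(Du^2+\e\,Dv^2)=\d S^2/S+\e S\sigma^2\,,
\]
and the substitution $r=-1-S$ turns \eqref{eq:bolt} into $g_{\e,\delta,1}$. The metric \eqref{eq:bolt} is non-degenerate along $S=0$. The field $Z=\frac12(u\p_v-\e v\p_u)$ extends across $S=0$, and so do $X$ and $Y$.

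Let $o\in M$ with $r(o)=-1$. Then $J=-m$ satisfies $J^2=-\e$. The tangent space splits into the non-degenerate planes $\cV=\{J=J'\}$ and $\cH=\{J=-J'\}$. By \eqref{eq:constraints}, $Z$ is a null vector of $\cV$. If $\e=1$, both planes are definite and $Z=0$. The four possible pairs of signs occur in \eqref{eq:bolt} at $u=v=0$. If $\e=-1$, then $(g,J,J')$ is unique up to isomorphism, and $Z$ is zero or lies on one of the two null lines of $\cV$. The stabilizer of $(g,J,J')$ is transitive on the non-zero vectors of each line. The three cases occur in \eqref{eq:bolt} at $u=v=0$ and at $u=\pm v\neq0$. Proposition \ref{prop:rigid} now identifies the germs.

Next consider a twist. Where $r_0\neq0$ we have $g_0=g_{\e,\delta,0}$, and we may take $\vartheta=r_0\sigma$. Then $\xi=\p_s+\p_z$, and on the slice $s=0$ the metric is
\[
\frac{1+r_0}{(1-r_0)^2}\Big(\frac{\d r_0^2}{r_0^2}+\frac{\e r_0^2\,\sigma^2}{(1+r_0)^2}+\delta r_0(\d x^2+\e\,\d y^2)\Big)\,.
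\]
This is $g_{\e,\delta,1}$ with $r=r_0/(1-r_0)$. By analyticity and (C2), the twist is locally a self-dual Einstein Heisenberg four-manifold. Its center $Z$ is the projection of $-\p_s$. Identify its tangent spaces with those of $P_\e$ by means of $\ker\theta$. Then $J$ and $J'$ correspond to their counterparts on $P_\e$, while $Z$ corresponds to $Z_0/(1+r_0)$ and $m$ to $m_0/(1-r_0)$. So at a point with $r_0=0$, the data $(g,J',Z,m)$ of the twist are those of $(P_\e,Z_0)$.

Finally let $o\in M$ with $r(o)=0$. At $o$ we have $\nabla Z=\frac14m$ and $h=\langle m,m\rangle=0$. Since the $1$-jet of $Z$ is non-zero, $g$ is neutral. Fix $o'\in P_\e$. For $p$ near $o$ choose linear isometries $T_pM\to T_{o'}P_\e$ which preserve $J'$ and depend continuously on $p$. The isotropy algebra of $P_\e$ is $Q_+\oplus\R J'$. Hence there is a Killing field $Z_p$ of $P_\e$ whose value and derivative at $o'$ are the images of
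\[
\sqrt{t/(1+r)}\;Z\qquad\text{and}\qquad\tfrac14m+\tfrac34rJ'\,.
\]
If $p\in M^*$, the first has squared length $\e r^2$, and it determines the second through $m=rJ$ and $JZ=J'Z$. The isometries preserving $J'$ are transitive on vectors of a given non-zero length. So this is, up to isometry, the $1$-jet of $\p_z$ for the neutral metric $g_{\e,\delta,0}$ at the same value of $r$. Thus $Z_p$ spans the center of a Heisenberg subalgebra of $\mathfrak{su}(1,2)$ or $\mathfrak{sl}(3,\R)$.

The elements with this property are exactly the non-zero matrices of square zero. Indeed, such a center is nilpotent and has non-abelian centralizer, so it has rank one. Conversely, a nilpotent element of rank one is conjugate to a central element of the Iwasawa nilpotent subalgebra. Letting $p\to o$, we see that the non-zero field $Z_o$ also spans the center of a Heisenberg algebra. The twist defined by $Z_0=Z_o$ has over $o'$ the same data as $M$ at $o$, and Proposition \ref{prop:rigid} applies.
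\end{proof}

\textbf{Proof of Theorem \ref{thm:qk}}. If $W=0$, then $g$ has constant curvature and $M^*$ is empty by Proposition \ref{prop:generic}. So $M^0\neq\emptyset$ and $g$ is neutral. Otherwise we apply Propositions \ref{prop:generic}, \ref{prop:rigid} and \ref{prop:special}. For $c=1$ the curvature invariant $t$ is not constant, so $g$ is not locally symmetric. The converse follows from Remark \ref{rem:converse}, Proposition \ref{prop:special} and the fact that $\mathfrak{so}(2,3)$ contains a Heisenberg algebra. \qed

\subsection{Completeness}

\begin{prop}\label{prop:bolt}
$B_+$, $B_-$ and the metric $g_{1,1,1}$ on $\{r>0\}$ are complete.
\end{prop}
\begin{proof}
The two Riemannian metrics have cohomogeneity one, and $\int\d r/\sqrt h$ diverges at $r=0$ and at $r=\pm\infty$. So they are complete.

Write $b_\pm$ for the metric of $B_\pm$, and $\ell=(1+S)(1+2S)\ge1$. Let $p_1,p_2$ be the momenta of the vector fields $\p_x+\frac y2Z$ and $\p_y-\frac x2Z$, and put $C=p_1^2+p_2^2$. Twice the geodesic Hamiltonian of $b_-$ is $H_0-C/\ell$, where $H_0$ is a rotation-invariant function on the cotangent bundle of the $(u,v)$-plane. Both $p_1$ and $p_2$ Poisson commute with $H_0$ and with $S$. Hence $C=\ell^2(\dot x^2+\dot y^2)$ is constant along every geodesic $\gamma$ of $b_-$, and
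\[
b_+(\dot\gamma,\dot\gamma)=b_-(\dot\gamma,\dot\gamma)+2C/\ell
\]
is bounded. Since $b_+$ is complete, $\dot\gamma$ stays in a compact subset of the tangent bundle on bounded parameter intervals. Thus $b_-$ is complete.
\end{proof}

\begin{prop}\label{prop:ranges}
If $M$ is complete and simply connected with $c=1$, then $\e=1$, and either $r\geq0$ everywhere or $r\le-1$ everywhere.
\end{prop}
\begin{proof}
Suppose $\e=-1$. At a point of $M^*$, the vector $U=Z+J'Z$ is null and satisfies $J'U=U$ and $g(U,Z)\neq0$. Let $\gamma$ be the geodesic with $\dot\gamma(0)=U$. Then $p=g(\dot\gamma,Z)$ is a non-zero constant. By \eqref{eq:Omega} and \eqref{eq:system},
\[
\nabla_{\dot\gamma}(tJ'\dot\gamma)=2\,\Omega_-(\dot\gamma,Z)\dot\gamma=-2p\,\dot\gamma\,.
\]
So $tJ'\dot\gamma=(t(\gamma(0))-2ps)\dot\gamma$ vanishes for some $s$. This is impossible, as $tJ'$ is invertible.

Thus $\e=1$. Suppose that $r$ takes a value in $(-1,0)$. By (C1), the whole corresponding branch of \eqref{eq:model} maps to $M$ by a local isometry. On that branch the $r$-lines are geodesics, and they reach $r=-1/2$ in finite time. This contradicts $t\ne0$. The claim follows since $M$ is connected.
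\end{proof}

\begin{prop}\label{prop:monodromy}
There is no complete simply connected neutral $M$ with $c=1$, $\e=1$ and $r\geq0$.
\end{prop}
\begin{proof}
Suppose that there is one. By (C1), there is a local isometry to $M$ from $\{r>0\}$ with the metric
\[
g_{1,-1,1}=\frac{\d r^2}{h}+h\sigma^2-rt(\d x^2+\d y^2)\,,\qquad h=\frac{(t-1)^2(t+1)}{8t}\,.
\]
By (C2), the rotation $K=x\p_y-y\p_x$ extends to a Killing field on $M$, which is complete because $M$ is. Its time-$2\pi$ flow is the identity on an open set, hence on $M$. Also, $K$ preserves $Z$, $m$ and $J'$. We shall find a zero of $K$ at which these properties are contradictory.

The surface $y=z=0$ is the fixed set of the isometry $(y,z)\mapsto(-y,-z)$, so it is totally geodesic. Consider in it the curve $\gamma$ given by
\[
t=\sqrt{1+s^2}\,,\qquad x=-\frac{2(t+1)}{s}\,,\qquad s<0\,.
\]
It satisfies $\dot r=s/2t$ and $rt\dot x=1$. So it is null and has constant momentum in the direction $\p_x$, and is therefore an affinely parametrized geodesic. Its image in $M$ extends to $s=0$. Let $o$ be the point reached there.

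At $o$ the function $r$ attains its minimum $0$, so $Z(o)=0$ by \eqref{eq:system}. Hence $m(o)=4\nabla Z(o)$ is non-zero, and it is nilpotent by \eqref{eq:constraints}.

Along $\gamma$ we have $K=x\p_y$ and $\sigma(K)=x^2/2=2(t+1)/(t-1)$. Using the two-form $\d r\wedge\sigma+rt\,\d x\wedge\d y$ of $J'$, we compute for $s<0$:
\begin{align*}
g(K,K)&=\tfrac14hx^4-rtx^2=-\frac{s^2(3t+1)}{2t}\,,& g(K,Z)&=\tfrac12hx^2=\frac{s^2(t+1)}{4t}\,,\\
g(J'\dot\gamma,K)&=\tfrac12\dot rx^2+x=-\frac st\,,& g(J'\dot\gamma,Z)&=\dot r=\frac{s}{2t}\,.
\end{align*}
The fields $n_1=J'\dot\gamma$ and $n_2=Z/s$ along $\gamma$ are smooth up to $s=0$. They satisfy $g(n_1,n_1)=0$ and $g(n_1,n_2)=1/2t$, so their Gram matrix is invertible up to $s=0$. For $s<0$ they span the plane of $\p_y,\p_z$, which contains $K$. Both $g(K,n_1)$ and $g(K,n_2)$ tend to zero as $s\to0$. Hence $K(o)=0$.

Let $B=\nabla K(o)$. It commutes with $m(o)$ and $J'(o)$, so $B=k\,m(o)+l\,J'(o)$ for some $k,l\in\R$. The first term is nilpotent, the second is semisimple, and they commute. Since $\exp(2\pi B)=1$, we must have $k=0$. Then $B\dot\gamma(0)=lJ'\dot\gamma(0)$ is null, and $g(K,K)=O(s^3)$ along $\gamma$. This contradicts $g(K,K)=-2s^2+O(s^4)$.
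\end{proof}

\textbf{Proof of Theorem \ref{thm:complete} for $\Lambda\neq0$}. The listed spaces are complete, by symmetry or by Proposition \ref{prop:bolt}. Let $M$ be complete and simply connected. If it is locally symmetric, Theorem \ref{thm:qk} and (C1) show that it is $S^{2,2}$, $\mathbb{C}H^2$ or $P_{\pm1}$. Otherwise $c=1$, and $\e=1$ by Proposition \ref{prop:ranges}. If $r\le-1$, an open subset of $M$ is isometric to one of $B_\delta$. If $r\ge0$, Proposition \ref{prop:monodromy} shows that $g$ is definite, and an open subset of $M$ is isometric to one of $g_{1,1,1}$ with $r>0$. In both cases (C1) gives a global isometry. \qed

\textbf{Proof of Corollary \ref{cor}}. Under the hypothesis of part 1, the universal covering is contractible and $Z$ has no zeros on it. The spaces $S^{2,2}$ and $P_{\pm1}$ are homotopy equivalent to $S^2$. On $B_-$, the center of any Heisenberg algebra is spanned by $J'\nabla t$, which vanishes at $u=v=0$. So $g$ is not complete.

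For part 2, suppose that $g$ is not locally symmetric. The curvature invariant $t$ descends to $M$, is not constant, and has no zeros. At a maximum or a minimum we have $Z=0$, so $t=\pm1$ by \eqref{eq:constraints}. Then $t$ takes both signs, a contradiction. \qed

\begin{rem}
By (C2), for an analytic metric it is enough that the Heisenberg algebra exists on an open set. Hence, among the neutral metrics \eqref{eq:model} with $c=1$, only the branch $\e=1$, $\delta=-1$, $r<-1$ is locally isometric to an open subset of a complete analytic manifold.
\end{rem}

\section{Vanishing Einstein constant}\label{sec:4}

Now let $\Lambda=0$. Passing to the universal covering, we assume that $M$ is simply connected. Then $Q_+$ is trivialized by the three-dimensional space $\mathcal E$ of its parallel sections, and $\Omega_+$ is a closed $\mathcal E$-valued two-form.

By \eqref{eq:Kill}, each $\mu_K=(\nabla K)_+$ is parallel, and $K\mapsto-\mu_K$ is a homomorphism from $\mathfrak h$ to $\mathcal E$, which is $\mathfrak{so}(3)$ or $\mathfrak{sl}(2,\R)$. Nilpotent subalgebras of these have dimension at most one. So we may assume
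\[
\mu_Z=\mu_X=0\,.
\]
Since $\mathcal L_K\Omega_+=[\mu_K,\Omega_+]$, there is a map $m\colon M\to\mathcal E$ with $\d m=\Omega_+(\cdot,Z)$. For the same reason there are constants $a,b\in\mathcal E$ with
\begin{equation}\label{eq:bars}
\d m(X)=a\,,\qquad \d m(Y)=[\mu_Y,m]+b\,.
\end{equation}
Let $\bar X,\bar Y$ be the Killing fields of the flat metric $\eta=\langle\cdot,\cdot\rangle$ on $\mathcal E$ defined by the right-hand sides. From $\d m([X,Y])=0$ we get $[\mu_Y,a]=0$.

\subsection{Non-null center}

\begin{prop}\label{prop:GH}
If $h\neq0$ at some point, then $h\neq0$ everywhere, $g$ is locally homothetic to one of the metrics \eqref{eq:GH}, and $g$ is incomplete.
\end{prop}
\begin{proof}
Let $N$ be a component of $\{h\neq0\}$, and put $F=1/h$. By \eqref{eq:Omega}, on $N$ we have $g=F^{-1}\sigma^2+F\,m^*\eta$. The condition $\mu_Z=0$ is the Gibbons--Hawking equation $\d\sigma=*_\eta\d F$, for a suitable orientation of $\mathcal E$. So $F$ is locally a harmonic function on $\mathcal E$, invariant under $\bar X$ and $\bar Y$. By Lemma \ref{lem:sigma},
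\begin{equation}\label{eq:flux}
(*_\eta\d F)(\bar X,\bar Y)=1\,.
\end{equation}
Thus $\mathrm{grad}_\eta F$, $\bar X$ and $\bar Y$ are independent. The first is orthogonal to the other two, so it is not null. In particular $a\neq0$, and therefore $\mu_Y\in\R a$. There are three cases.
\begin{itemize}
\item If $\mu_Y=0$, then $\bar X$ and $\bar Y$ are translations, and $F$ is a function of a non-null linear coordinate $\ell$.
\item If $\mu_Y$ is not null, we translate $m$ and subtract a multiple of $X$ from $Y$ so that $b=0$. Then $F$ is a function of $\ell=\log|q|$, where $q$ is the squared length of the component of $m$ orthogonal to $a$.
\item If $\mu_Y\neq0$ is null, choose linear coordinates with $\eta=-(2\,\d y_1\d y_2+\d y_3^2)$ and $\bar X$ proportional to $\p_{y_1}$. Modulo $\p_{y_1}$ we have $\bar Y=b_2\p_{y_2}+(b_3-ky_2)\p_{y_3}$ with $k\neq0$. Here $b_2\neq0$, since otherwise $F$ would depend only on the null coordinate $y_2$. After a translation, $F$ is a function of $\ell=y_3+ky_2^2/2b_2$.
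\end{itemize}
In each case $\ell$ is harmonic with non-null gradient. So $F=\alpha+\beta\ell$ on $N$, with constants $\alpha$ and $\beta\ne0$. Multiplying $F$ or $\eta$ by a constant, the latter positive, changes $g$ by a homothety. Together with the isometries of $\eta$, this gives the normal forms of Theorem \ref{thm:hk}.

At a boundary point of $N$ we would have $|F|\to\infty$. Since $m$ is continuous on $M$, this can only happen in the second case, with $q\to0$. But $\nabla h=-2\nabla_ZZ$ and $\nabla Z\in Q_-$ give
\[
\langle\nabla Z,\nabla Z\rangle=\frac{g(\nabla h,\nabla h)}{4h}=\frac{\eta(\d F,\d F)}{4F^4}=\frac{\beta^2}{qF^4}\,.
\]
This is unbounded as $q\to0$, which is impossible. Hence $N=M$.

The function $|\eta(\d F,\d F)|$ is either constant or an exponential function of $F$. The normalized gradient lines of $F$ are therefore geodesics, along which $\dot F^2=|\eta(\d F,\d F)/F|$. If $g$ were complete, they would reach $F=0$ in finite time, contradicting $hF=1$.
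\end{proof}

\subsection{Null center}

From now on $h=0$ on $M$, so $g$ is neutral.

\begin{prop}\label{prop:parallel}
$Z$ is parallel.
\end{prop}
\begin{proof}
Suppose not. We work on an open set where $A=\nabla Z\in Q_-$ is non-zero and $X,Z$ are independent. Since $AZ=0$, the plane $P=Q_+Z$ is the kernel and the image of $A$. It is parallel, because $\nabla_U(BZ)=BAU\in P$ for $B\in\mathcal E$.

The constant $a=\Omega_+(X,Z)$ is orthogonal to the null line of all $B\in\mathcal E$ with $BZ=0$. If $a\neq0$, then $a^\perp$ contains at most two null lines, so this line is locally constant. Differentiating $BZ=0$ then gives $BA=0$, contrary to (L1). Thus $a=0$, which means $X\in P^\perp=P$.

It follows that $X$ is null and that $\nabla X\in Q_-$ annihilates $X$. By (L3), $\nabla X=fA$ for a function $f$. From $[Y,X]=-Z$ and $[Y,Z]=0$ we obtain
\begin{equation}\label{eq:Yf}
Yf=-1\,.
\end{equation}

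The curvature acts on $P$ by a scalar two-form $\rho$. The line bundle $\Lambda^2P=\R A$ is parallel and has curvature $2\rho$. Write $\nabla A=\theta\otimes A$ and $\omega=g(A\cdot,\cdot)$. The Ricci identity for $Z$ reads
\[
\rho(U,V)Z=\theta(U)AV-\theta(V)AU\,.
\]
Taking $V\in P$ shows that $\theta$ vanishes on $P$, so $\theta=T^\flat$ with $T\in P$. The right-hand side then equals $-\omega(U,V)T$. Hence $T=kZ$ and $\rho=-k\omega$ for a function $k$. The same argument applied to $X$ gives $\nabla(fA)=kX^\flat\otimes A$. With $\zeta=Z^\flat$ and $\tau=X^\flat-f\zeta$, we thus have
\[
\nabla A=k\zeta\otimes A\,,\qquad \d f=k\tau\,.
\]
By \eqref{eq:Yf}, $k\neq0$.

Write $A=\alpha\,X\wedge Z$, so that $\omega=\alpha\,\tau\wedge\zeta$. From $\nabla Z=A$ and $\nabla X=fA$ we get
\[
\d\zeta=2\omega\,,\qquad \d\tau=-k\,\tau\wedge\zeta\,,\qquad \nabla(X\wedge Z)=\alpha\tau\otimes(X\wedge Z)\,.
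\]
Computing the curvature of $\Lambda^2P$ with each of the sections $A$ and $X\wedge Z$ gives
\[
\d(k\zeta)=\d(\alpha\tau)=-2k\omega\,.
\]
Therefore $\d k\wedge\zeta=-4k\alpha\,\tau\wedge\zeta$. On the other hand, $\d(k\tau)=0$ gives $\d k\wedge\tau=k^2\tau\wedge\zeta$. Together these say $\d\log|k|=-k\zeta-4\alpha\tau$. Applying $\d$, we find $10k\omega=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:wave}
Near every point, $g$ is isometric to \eqref{eq:wave}. If $g$ is complete, then $M$ is isometric to $\R^4$ with such a metric.
\end{prop}
\begin{proof}
The fields $BZ$, $B\in\mathcal E$, are parallel and span the totally null plane $P$. Choose among them a basis $E_1$, $E_2=Z$, and write $E_1^\flat=\d x$ and $E_2^\flat=\d y$. Moving a transversal surface by the flows of $E_1,E_2$, we obtain coordinates in which
\begin{equation}\label{eq:chi}
g=2\,\d u\,\d x+2\,\d v\,\d y+\chi\,,\qquad \chi=\chi_{11}\d x^2+2\chi_{12}\d x\,\d y+\chi_{22}\d y^2\,.
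\end{equation}
The coefficients $\chi_{ij}$ depend only on $x,y$. The curvature tensor is a fixed non-zero multiple of $\psi\,(\d x\wedge\d y)^{\otimes2}$, where
\[
\psi=\p_y^2\chi_{11}-2\p_x\p_y\chi_{12}+\p_x^2\chi_{22}\,.
\]
Shifting $u,v$ by functions of $x,y$ adds to $\chi$ the symmetrized derivative of an arbitrary one-form. By the Saint-Venant compatibility condition, on a simply connected domain of the plane $\psi$ determines $\chi$ up to such a term. It therefore suffices to show that $\psi$ is a function of $x+ey^2$ after an affine change of $x,y$. We can then take $f''=\psi$.

The field $X$ commutes with $E_1,E_2$, and $Y$ preserves their linear span and commutes with $E_2$. So $X$ projects to a constant vector field on the $(x,y)$-plane, and $Y$ projects to
\[
\hat Y=(\lambda x+\beta y+b_1)\p_x+b_2\p_y\,.
\]
If the projection of $X$ is non-zero, then $\psi$ is invariant under a translation and we are done. Otherwise $X^\flat$ is a one-form on the plane whose symmetrized derivative vanishes:
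\[
X^\flat=c_1\d x+c_2\d y+c_0(x\,\d y-y\,\d x)\,,\qquad \mathcal L_{\hat Y}X^\flat=-\d y\,.
\]
Applying $\d$ to the second equation gives $\lambda c_0=0$. If $c_0=0$, the equation reads $c_1(\lambda\,\d x+\beta\,\d y)=-\d y$. In both cases $\lambda=0$ and $\hat Y\neq0$. Thus $\hat Y$ preserves $\d x\wedge\d y$, and hence also $\psi$. If $b_2=0$, then $\psi$ depends only on $y$. If $b_2\neq0$, it depends only on $x-(\beta y^2+2b_1y)/2b_2$. This proves the local statement.

If the coefficients of \eqref{eq:chi} are defined on $\R^2$, the metric is complete on $\R^4$. Indeed, along a geodesic $\ddot x=\ddot y=0$, and $\ddot u,\ddot v$ are functions of $x,y,\dot x,\dot y$. Now suppose that $M$ is complete. Fix a point $o$ with $x(o)=y(o)=0$, and vectors $T_1,T_2\in T_oM$ dual to $\d x,\d y$. Let $\Phi(u,v,x,y)$ be the image of $\exp_o(xT_1+yT_2)$ under the time-one flow of $uE_1+vE_2$. The functions $x,y$ on $M$ are affine along geodesics, so they pull back to the coordinates of the same name. Hence $\Phi^*g$ has the form \eqref{eq:chi} on $\R^4$. A local isometry from a complete manifold to a connected one is a covering, so $\Phi$ is an isometry. The reduction to \eqref{eq:wave} is then valid on all of $\R^2$.
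\end{proof}

\textbf{Proof of Theorem \ref{thm:hk}}. The alternative follows from Propositions \ref{prop:GH}, \ref{prop:parallel} and \ref{prop:wave}. It remains to prove the converse.

The metrics \eqref{eq:GH} are self-dual and Ricci-flat by the Gibbons--Hawking construction. For each potential, the commuting fields $\bar X,\bar Y$ in the proof of Proposition \ref{prop:GH} satisfy \eqref{eq:flux} after a constant rescaling. They lift locally to Killing fields $X,Y$ preserving $\sigma$. As in Lemma \ref{lem:sigma}, their bracket is $\d\sigma(X,Y)Z=Z$.

The metrics \eqref{eq:wave} are self-dual and Ricci-flat because $\d x\wedge\d y$ is dual to a totally null plane. A Heisenberg algebra is generated by
\[
x\p_v-y\p_u\,,\ \ \p_y\quad(e=0)\,,\qquad\text{or by}\qquad \p_u\,,\ \ \p_y-2y\p_x+2u\p_v\quad(e=1)\,.\tag*{\qed}
\]

\textbf{Proof of Theorem \ref{thm:complete} for $\Lambda=0$}. By Proposition \ref{prop:GH}, a complete example has null center. Proposition \ref{prop:wave} and the completeness statement in its proof give the result. \qed

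\begin{rem}
For $e=1$ the above action on $\R^4$ is principal, and its orbits are the null hypersurfaces on which $x+y^2$ is constant. So part 1 of Corollary \ref{cor} fails for $\Lambda=0$, even for non-flat metrics.
\end{rem}

\begin{rem}\label{rem:missing}
Theorem \ref{thm:hk} contains principal actions with non-degenerate orbits which do not appear in \cite[Theorem 1.5]{CM}.

For non-null center, the logarithmic and quadratic potentials give such actions on the universal covering of a component of $\{F\neq0\}$. To distinguish the metrics, recall that the Weyl operator of \eqref{eq:GH} is a non-zero multiple of the trace-free part of $3\,\d F\otimes\d F-F\,\mathrm{Hess}_\eta F$. It is diagonalizable with a double eigenvalue for the linear potentials. It has three distinct eigenvalues at generic points for the logarithmic ones, and it is not diagonalizable for the quadratic one.

For null center, take \eqref{eq:wave} with $e=0$ and $f=\log x$ on $\{x>0,\ u>0\}$. This metric is not flat. The Killing fields
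\[
X=\p_y\,,\qquad Y=x\p_x-u\p_u-\tfrac y2\p_v\,,\qquad Z=-\tfrac12\p_v
\]
generate a principal Heisenberg action with null center. Its orbits are the level sets of $xu$, and they are non-degenerate because $g(\nabla(xu),\nabla(xu))=2xu\neq0$.
\end{rem}

\end{document}
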